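# A short proof of the convergence of time-inhomogeneous geodesic random walks, with an application to couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwada proved that geodesic random walks on a manifold with a time-dependent metric converge to the corresponding diffusion, under a hypothesis that covers backward Ricci flow with no further curvature bound. We give a short proof of this theorem under the same hypothesis. It uses a Taylor expansion of the energy of one curve and a concave function of the squared distance. It needs no analysis of the cut locus and no comparison process, and it yields non-explosion of the diffusion as a by-product. The same expansion gives Kuwada's couplings by reflection and by parallel transport.

## 1. Introduction

A geodesic random walk moves on a Riemannian manifold by short geodesic segments in random directions. Its convergence to Brownian motion goes back to Jørgensen [6], and von Renesse [13] used the approximation to construct couplings. Kuwada [9] extended both results to a family of complete metrics $g(t)$, $T_1\le t\le T_2$. For the diffusion generated by $\frac12\Delta_{g(t)}$, called $g(t)$-Brownian motion, his theorems take the following form. The general statements are Theorems 3.1 and 4.1.

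**Theorem 1.1.** *If $\partial_tg\le\operatorname{Ric}_{g(t)}$, then the diffusively scaled geodesic random walks converge in law to $g(t)$-Brownian motion.*

**Theorem 1.2.** *Under the same condition, two $g(t)$-Brownian motions starting at $g(T_1)$-distance $a$ can be coupled as follows. The probability that they have not met by time $T$ is at most the probability that a real Brownian motion starting at $a/2$ stays positive for a time $T-T_1$.*

The difficulty is to keep the walk from escaping to infinity, since neither $\operatorname{Ric}$ nor $\partial_tg$ is controlled separately. We handle it with two observations.

First, a squared distance is at most the energy of any connecting curve. When the walk makes a step, we deform a minimal geodesic from a base point so that its endpoint follows the walk, and we expand the energy of the deformed curve. The expansion is valid, with a uniform remainder, even if the geodesic has conjugate points or length zero.

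Second, the non-explosion hypothesis implies an Osgood condition $\int^\infty dr/\mathbf b(r)=\infty$. This supplies a Lyapunov function that is *concave* in the squared distance. A bound on the conditional mean of one step is therefore enough, and Markov's inequality bounds the escape probability.

Section 2 contains the geometric lemmas, and Section 3 completes the proof of the convergence theorem. Sections 4 and 5 treat the couplings.

### 1.1. Earlier arguments

The proof in [9] expands the distance itself. It moves the base point to stay uniformly away from the space-time cut locus and treats excursions near the base point separately. It then compares the radial process pathwise with a one-dimensional walk, using a law of large numbers and a discrete Gronwall argument, and proves an invariance principle for that walk.

A shorter route would combine the non-explosion theorem of Kuwada and Philipowski [10] with a general convergence theorem for Markov chains, such as [14, Chapter 11] or its version for a fixed manifold in [1]. This moves the difficulty into [10]. The proof there requires absolute continuity of the law of the diffusion, an Itô formula with a local time on the moving cut locus, and a comparison of one-dimensional diffusions. We use none of these results. The geometric and radial arguments of both routes are replaced by Lemmas 2.1, 2.2 and 3.5 and the short proof of Proposition 3.2.

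The ingredients have precedents. Replacing distance by a smooth upper bound is Calabi's idea [2]. For a fixed metric of bounded curvature, Cheng, Zhang and Sra [4, Appendix F.2] estimate one step of a coupled walk through the energy of a deformed geodesic, and Lemma 2.2 is a local, time-dependent estimate of the same kind. The cutoff in Lemma 3.5 is the one in Perelman's distance estimate [12, Lemma 8.3(a)]. The Lyapunov method is Khasminskii's [8], and our function is the one familiar from the Osgood–Bihari inequality. The passage to the limit follows Stroock and Varadhan [14], and Lemmas 2.1 and 2.3 repeat elementary arguments from [9]. Our contribution is to combine the energy bound with a concave Lyapunov function, directly on the walk.

The coupling by reflection is due to Kendall [7] and Cranston [5]. We use its discrete construction from [9, 13]; see [3] for a construction by stochastic differential equations. Our test function in Section 4 is the transportation cost of Kuwada and Sturm [11].

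## 2. Estimates for a time-dependent metric

Let $M$ be a connected $m$-dimensional manifold and let $I=[T_1,T_2]$. Let $g(t)$, $t\in I$, be complete metrics depending smoothly on $(t,x)$. Fix $o\in M$ and write $d_t$ for the $g(t)$-distance.

Inner products, exponential maps, covariant derivatives and curvature refer to $g(t)$ at the time under consideration. A prime on a vector field along a curve denotes its covariant derivative. The curvature tensor $\mathcal R$ is normalized so that $\operatorname{Ric}(u,u)$ is the trace of $v\mapsto\mathcal R(v,u)u$.

**Lemma 2.1.** *For each $R>0$ there is a compact set $K_R$ containing $\{x:d_t(o,x)\le R\}$ for all $t\in I$.*

*Proof.* Fix $t$. The ball $B=\{d_t(o,\cdot)\le3R\}$ is compact, so $g(s)\ge g(t)/4$ on $B$ for all $s$ near $t$. For these $s$, a curve from $o$ that leaves $B$ has $g(s)$-length at least $3R/2$. Hence $\{d_s(o,\cdot)\le R\}\subset B$. Cover $I$ by finitely many such neighborhoods and take the union of the balls. ∎

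**Lemma 2.2.** *Let $K\subset M$ be compact and $L>0$. There is a constant $C$ with the following property. Let $0<\alpha\le1$ and $t,t+\alpha^2\in I$. Let $\gamma:[0,1]\to K$ be a $g(t)$-geodesic, possibly constant, with $|\dot\gamma|\le L$. Let $V$ be a continuous, piecewise smooth field along $\gamma$ with $|V|,|V'|\le L\alpha$. Then*

$$
d_{t+\alpha^2}\bigl(\exp V(0),\exp V(1)\bigr)^2\le\int_0^1\Bigl(|\dot\gamma+V'|^2-\langle\mathcal R(V,\dot\gamma)\dot\gamma,V\rangle+\alpha^2\,\partial_tg(\dot\gamma,\dot\gamma)\Bigr)ds+C\alpha^3 .
$$

*Proof.* For $u,v,w\in T_pM$, let $J$ be the $g(t)$-Jacobi field along $\theta\mapsto\exp_p(\theta v)$ with $J(0)=u$ and $J'(0)=w$. Put
$$\Psi(t,t';u,v,w)=|J(1)|^2_{g(t')}.$$
By completeness and smooth dependence for ordinary differential equations, $\Psi$ is smooth on $I^2\times(TM\oplus TM\oplus TM)$. Clearly $\Psi(t,t';u,0,0)=|u|^2_{g(t')}$. Since $J''(0)=-\mathcal R(u,v)v$, we also have
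$$
\Psi(t,t;u,\theta v,\theta w)=|J(\theta)|^2=|u+\theta w|^2-\theta^2\langle\mathcal R(v,u)u,v\rangle+O(\theta^3).
$$
Taylor's formula in $(t'-t,v,w)$ therefore gives
$$
\Psi(t,t+\alpha^2;u,v,w)=|u+w|^2-\langle\mathcal R(v,u)u,v\rangle+\alpha^2\partial_tg(u,u)+O(\alpha^3).
$$
By compactness, the remainder is uniform for $t\in I$, $p\in K$, $|u|\le L$ and $|v|,|w|\le L\alpha$.

The velocity of the curve $c(s)=\exp_{\gamma(s)}V(s)$ is $J(1)$ with $(u,v,w)=(\dot\gamma(s),V(s),V'(s))$. The squared distance between its endpoints is at most $\int_0^1|\dot c|^2_{g(t+\alpha^2)}ds$, and the claim follows. ∎

The next lemma is needed only for the couplings.

**Lemma 2.3.** *The function $(t,x,y)\mapsto d_t(x,y)$ is continuous.*

*Proof.* A compact set $K$ lies in a closed $g(T_1)$-ball about $o$, on which the metrics are uniformly equivalent. So $d_t(o,\cdot)\le R$ on $K$ for some $R$ and all $t$. All minimal geodesics between points of $K$, for all the metrics, then lie in $K_{3R}$. On that set $g(s)/g(t)\to1$ uniformly as $|s-t|\to0$. Hence $d_s-d_t\to0$ uniformly on $K\times K$. ∎

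## 3. Convergence of geodesic random walks

Let $Z(t,x)$ be a vector field, continuous in $(t,x)$ and smooth in $x$. Let $X$ be the diffusion with generator $\mathscr L_t=\frac12\Delta_{g(t)}+Z(t)$ and $X(T_1)=x_0$, defined up to a possible explosion time. Write $\mathscr C=C(I,M)$.

We use the standard fact that the martingale problem for $\mathscr L_t$ determines the law of $X$ up to its exit from any relatively compact open set. This is the uniqueness theorem for continuous nondegenerate coefficients, localized in charts [14, Chapters 7 and 10], and it involves no curvature hypothesis. Exhausting $M$ gives the following form of it.

> **(U)** Suppose that a process $\tilde X$ with paths in $\mathscr C$ starts at $x_0$, and that $f(\tilde X(t))-\int_{T_1}^t\mathscr L_sf(\tilde X(s))\,ds$ is a martingale for every $f\in C_c^\infty(M)$. Then $X$ does not explode and has the law of $\tilde X$.

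Let $\xi_1,\xi_2,\dots$ be bounded i.i.d. vectors in $\mathbb R^m$ with mean zero and identity covariance. Put $\mathscr F_n=\sigma(\xi_1,\dots,\xi_n)$ and $\mathbb E_n=\mathbb E[\,\cdot\mid\mathscr F_n]$. For $\alpha>0$ set
$$t_n=(T_1+n\alpha^2)\wedge T_2,\qquad N=\lfloor(T_2-T_1)/\alpha^2\rfloor .$$

The walk $X^\alpha$ starts at $x_0$. Given $Y_n=X^\alpha(t_n)$, with $n\le N$, take any $\mathscr F_n$-measurable linear isometry $\Phi_n:\mathbb R^m\to(T_{Y_n}M,g(t_n))$. Using the exponential map of $g(t_n)$, define
$$
w_{n+1}=\alpha\Phi_n\xi_{n+1}+\alpha^2Z(t_n,Y_n),\qquad
X^\alpha(t)=\exp_{Y_n}\Bigl(\frac{t-t_n}{\alpha^2}\,w_{n+1}\Bigr),\quad t\in[t_n,t_{n+1}].
$$
The walk of [9] is the case where $\xi_n$ is uniform on the ball of radius $\sqrt{m+2}$ and $\Phi_n$ comes from a measurable section of the frame bundle.

Let $(\nabla Z)^\flat$ be the symmetric tensor with $(\nabla Z)^\flat(u,u)=\langle\nabla_uZ,u\rangle$, and put
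$$S=\partial_tg+2(\nabla Z)^\flat-\operatorname{Ric}.$$
The hypothesis of [9] is the following.

**Assumption 1.** There is a locally bounded measurable function $b:[0,\infty)\to[0,\infty)$ with these properties.

(i) $S(t)\le b(d_t(o,\cdot))\,g(t)$ for $t\in[T_1,T_2)$.

(ii) For every $C>0$, the function $\mathbf b(y)=C+\int_0^yb(s)\,ds$ satisfies
$$
\int_1^\infty\!\!\int_1^y\exp\Bigl(-\int_z^y\mathbf b(s)\,ds\Bigr)dz\,dy=\infty. \tag{3.1}
$$

Condition (3.1) is Feller's test for non-explosion of $dy_t=dB_t+\frac12\mathbf b(y_t)\,dt$.

**Theorem 3.1.** *Under Assumption 1, $X$ does not explode, and $X^\alpha$ converges in law to $X$ in $\mathscr C$ as $\alpha\to0$.*

Put $\rho_n=d_{t_n}(o,Y_n)$. For $R>\rho_0$ define the stopping time
$$\sigma=\sigma_R=\min\{n\le N:\rho_n>R\},\qquad\min\emptyset=\infty .$$
The theorem follows from two propositions, proved in Sections 3.1 and 3.2.

**Proposition 3.2.** *The quantity $\varepsilon_R:=\limsup_{\alpha\to0}\mathbb P[\sigma_R<\infty]$ tends to $0$ as $R\to\infty$.*

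**Proposition 3.3.** *For every sequence $\alpha_j\to0$, the laws of $X^{\alpha_j}$ are tight in $\mathscr C$.*

From now on, $O(\cdot)$ and $o(1)$ denote deterministic bounds as $\alpha\to0$. They are uniform in the step index, but may depend on $R$ and on the test function in use.

If $n\le N$ and $n<\sigma$, then $Y_n\in K_R$, and so
$$
|w_{n+1}|=O(\alpha),\qquad\mathbb E_nw_{n+1}=\alpha^2Z,\qquad\mathbb E_n[w_{n+1}\otimes w_{n+1}]=\alpha^2g^{-1}+O(\alpha^4). \tag{3.2}
$$
In particular, for small $\alpha$ this step stays in $K_{R+1}$.

Let $f\in C^\infty(M)$. For $j<\sigma\wedge N$, Taylor's formula along the step reads
$$f(Y_{j+1})-f(Y_j)=df(w_{j+1})+\tfrac12\operatorname{Hess}f(w_{j+1},w_{j+1})+O(\alpha^3).$$
Thus $\mathcal M_n=\sum_{j<n\wedge\sigma}\bigl(f(Y_{j+1})-\mathbb E_jf(Y_{j+1})\bigr)$ is a martingale with increments $O(\alpha)$. By (3.2), for $l\le n\le N$,
$$
f(Y_{n\wedge\sigma})-f(Y_{l\wedge\sigma})=\mathcal M_n-\mathcal M_l+\sum_{l\le j<n\wedge\sigma}\bigl(\alpha^2\mathscr L_{t_j}f(Y_j)+O(\alpha^3)\bigr). \tag{3.3}
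$$

*Proof of Theorem 3.1.* By Proposition 3.3, it suffices to verify the hypothesis of (U) for each subsequential limit $\tilde X$. Take $f\in C_c^\infty(M)$ and $s<t$. Let $\Theta$ be a continuous function of the path on $[T_1,s]$ with $|\Theta|\le1$. The functional
$$G(\omega)=f(\omega(t))-f(\omega(s))-\int_s^t\mathscr L_uf(\omega(u))\,du$$
is continuous on $\mathscr C$ and bounded by $C_f=2\|f\|_\infty+(T_2-T_1)\|\mathscr Lf\|_\infty$.

Let $l$ be the first index with $t_l\ge s$, and let $n\le N$ be the last with $t_n\le t$. For small $\alpha$ we have $l\le n$. Since $\Theta(X^\alpha)$ is $\mathscr F_l$-measurable,
$$\mathbb E\bigl[\Theta(X^\alpha)(\mathcal M_n-\mathcal M_l)\bigr]=0 .$$
By (3.3), $|\mathcal M_n-\mathcal M_l|\le C_f+o(1)$. On $\{\sigma=\infty\}$ all steps have length $O(\alpha)$, so (3.3) and the uniform continuity of $f$ and $\mathscr Lf$ give $G(X^\alpha)=\mathcal M_n-\mathcal M_l+o(1)$. Hence
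$$\limsup_{\alpha\to0}\bigl|\mathbb E[\Theta(X^\alpha)G(X^\alpha)]\bigr|\le2C_f\,\varepsilon_R .$$
Letting $R\to\infty$, Proposition 3.2 yields $\mathbb E[\Theta(\tilde X)G(\tilde X)]=0$. This is the required martingale property. ∎

**Remark 3.4.** Condition (ii) will be used only through (3.5) below, which does not depend on $C>0$. It is therefore enough to assume (3.1) for one value of $C$.

### 3.1. The escape probability

Fix the constant in $\mathbf b$ to be
$$C=m+2\sup_{t\in I}|Z(t,o)|+\kappa,$$
where $\kappa$ is the supremum of the operator norm of $\operatorname{Ric}$ on $I\times K_1$. This constant does not depend on $R$.

**Lemma 3.5.** *On $\{n<\sigma\wedge N\}$,*
$$\mathbb E_n[\rho_{n+1}^2]\le\rho_n^2+\alpha^2(1+\rho_n)\,\mathbf b(\rho_n)+O(\alpha^3).$$

*Proof.* Freeze $Y_n$ and $\Phi_n$, and put $r=\rho_n\le R$. Let $\gamma:[0,1]\to K_R$ be any minimal $g(t_n)$-geodesic from $o$ to $Y_n$, so that $|\dot\gamma|=r$. Let $W$ be the parallel field along $\gamma$ with $W(1)=w_{n+1}$. Put
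$$\varphi(s)=\min\{1,(1+r)s\},\qquad V=\varphi W .$$
Then $\exp V(0)=o$ and $\exp V(1)=Y_{n+1}$. Also $\int_0^1\varphi'=1$ and $\int_0^1\varphi'^2=1+r$. Apply Lemma 2.2 and average using (3.2). This gives $\mathbb E_n[\rho_{n+1}^2]\le r^2+\alpha^2A+O(\alpha^3)$, where
$$
A=m(1+r)+2\langle Z,\dot\gamma(1)\rangle+\int_0^1(\partial_tg-\varphi^2\operatorname{Ric})(\dot\gamma,\dot\gamma)\,ds .
$$
Along a geodesic,
$$
\langle Z,\dot\gamma(1)\rangle-\langle Z,\dot\gamma(0)\rangle=\int_0^1(\nabla Z)^\flat(\dot\gamma,\dot\gamma)\,ds. \tag{3.4}
$$
Therefore
$$
A=m(1+r)+2\langle Z,\dot\gamma(0)\rangle+\int_0^1(1-\varphi^2)\operatorname{Ric}(\dot\gamma,\dot\gamma)\,ds+\int_0^1S(\dot\gamma,\dot\gamma)\,ds .
$$
The second term is at most $2r|Z(t_n,o)|$. In the third, the integrand vanishes unless $s\le1/(1+r)$, and then $\gamma(s)\in K_1$. So this term is at most $\kappa r^2/(1+r)\le\kappa r$. By Assumption 1(i), the last term is at most $r^2\int_0^1b(rs)\,ds=r\int_0^rb$. Adding these bounds gives $A\le(1+r)\mathbf b(r)$. ∎

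*Proof of Proposition 3.2.* Since $\mathbf b$ is nondecreasing, Tonelli's theorem and (3.1) give
$$
\int_1^\infty\frac{dz}{\mathbf b(z)}=\int_1^\infty\!\!\int_z^\infty e^{-(y-z)\mathbf b(z)}\,dy\,dz\ \ge\ \int_1^\infty\!\!\int_z^\infty e^{-\int_z^y\mathbf b}\,dy\,dz=\infty. \tag{3.5}
$$
Define
$$F(q)=\int_0^q\frac{dp}{(1+\sqrt p)\,\mathbf b(\sqrt p)},\qquad q\ge0 .$$
This function is increasing, concave and $C^1$, with $F'\le1$. Substituting $p=z^2$ shows that $F(R^2)\ge\int_1^Rdz/\mathbf b(z)$ for $R\ge1$, so $F(R^2)\to\infty$.

On $\{n<\sigma\wedge N\}$, concavity and Lemma 3.5 give
$$
\mathbb E_n\bigl[F(\rho_{n+1}^2)\bigr]-F(\rho_n^2)\le F'(\rho_n^2)\,\mathbb E_n\bigl[\rho_{n+1}^2-\rho_n^2\bigr]\le\alpha^2+O(\alpha^3).
$$
Sum over $n$ and use $N\alpha^2\le T_2-T_1$ to obtain
$$
F(R^2)\,\mathbb P[\sigma<\infty]\le\mathbb E\bigl[F(\rho_{\sigma\wedge N}^2)\bigr]\le F(\rho_0^2)+T_2-T_1+O(\alpha).
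$$
Thus $\varepsilon_R\le\bigl(F(\rho_0^2)+T_2-T_1\bigr)/F(R^2)$, which tends to $0$. ∎

### 3.2. Tightness

*Proof of Proposition 3.3.* Fix $R$ and put $\hat X^\alpha(t)=X^\alpha(t\wedge t_\sigma)$, with $t_\infty=T_2$. For small $\alpha$ this process stays in $K_{R+1}$. We claim that, for each $f\in C^\infty(M)$,
$$
\mathbb E\bigl|f(\hat X^\alpha(t))-f(\hat X^\alpha(s))\bigr|^4=O(|t-s|^2). \tag{3.6}
$$
If $s=t_l$ and $t=t_n$ with $l\le n\le N$, this follows from (3.3). Indeed, the sum there is $O(t-s)$, and Burkholder's inequality gives $\mathbb E|\mathcal M_n-\mathcal M_l|^4=O(\alpha^4(n-l)^2)$. If $s$ and $t$ lie in a single step, the increment is $O(|t-s|/\alpha)=O(|t-s|^{1/2})$. Any interval splits into at most three intervals of these two kinds, which proves (3.6).

Apply (3.6) to the coordinates of a smooth embedding $M\to\mathbb R^d$. The embedding identifies $C(I,K_{R+1})$ with a closed subset of $C(I,\mathbb R^d)$. By Kolmogorov's tightness criterion, there is a compact $\mathcal K\subset\mathscr C$ with $\mathbb P[\hat X^\alpha\notin\mathcal K]\le1/R$ for all small $\alpha$. Since $\hat X^\alpha=X^\alpha$ on $\{\sigma=\infty\}$,
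$$\limsup_{\alpha\to0}\mathbb P[X^\alpha\notin\mathcal K]\le1/R+\varepsilon_R .$$
The right side tends to $0$ as $R\to\infty$. Any finite family of laws on $\mathscr C$ is tight, so the proposition follows. ∎

This completes the proof of Theorem 3.1. Theorem 1.1 is the case $Z=0$, $b=0$.

## 4. Coupling by reflection

For $k\in\mathbb R$ put
$$\beta(t)=\int_0^te^{ks}\,ds,\qquad\chi(z)=\frac1{\sqrt{2\pi}}\int_{-z}^ze^{-u^2/2}\,du .$$

**Theorem 4.1.** *Suppose that*
$$S(t)\le-k\,g(t)\qquad(t\in I). \tag{4.1}$$
*Let $x_1,x_2\in M$ and $a=d_{T_1}(x_1,x_2)$. There is a coupling $\mathbf X=(X_1,X_2)$ of $\mathscr L_t$-diffusions starting at $(x_1,x_2)$ such that, for all $T\in(T_1,T_2]$,*
$$
\mathbb P\Bigl[\inf_{T_1\le t\le T}d_t(\mathbf X(t))>0\Bigr]\le\chi\Bigl(\frac a{2\sqrt{\beta(T-T_1)}}\Bigr).
$$
*Each $X_i$ solves the martingale problem for $\mathscr L_t$ in the filtration generated by $\mathbf X$.*

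**Remark 4.2.** By a time change and the reflection principle, the right side is the probability that the solution of $dU=-\frac k2U\,dt+2\,dB$, $U(T_1)=a$, stays positive on $[T_1,T]$. The case $k=0$, $Z=0$ is Theorem 1.2.

In [9, (4.1)] the hypothesis is printed as $S\le kg$. The sign in (4.1) is the one that matches the conclusion and the example in [9, Remark 4.2(ii)]. The printed version follows from ours when $k\le0$, and it fails for Brownian motion on $\mathbb R$ when $k>0$.

Condition (4.1) implies Assumption 1 with $b=|k|$. We construct two walks $X_1^\alpha,X_2^\alpha$ from the same noise, and write $Y_n^i$, $\Phi_n^i$, $w_{n+1}^i$, $\sigma_R^i$ for the associated objects. Put $r_n=d_{t_n}(Y_n^1,Y_n^2)$, and now let $\sigma=\sigma_R^1\wedge\sigma_R^2$.

At step $n$, choose measurably a frame $\Phi_n^1$ and a minimal $g(t_n)$-geodesic $\gamma:[0,1]\to M$ from $Y_n^1$ to $Y_n^2$. Write $\dot\gamma=r_ne$, where $e$ is a parallel unit field. Let $\Xi$ be the parallel field with $\Xi(0)=\Phi_n^1\xi_{n+1}$. Define the isometry $\Phi_n^2$ by
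$$
\Phi_n^2\xi_{n+1}=\Xi(1)-2\lambda_{n+1}e(1),\qquad\lambda_{n+1}=\langle\Xi,e\rangle. \tag{4.2}
$$
This is parallel transport followed by reflection. If $r_n=0$, take $\Phi_n^2=\Phi_n^1$ and $\lambda_{n+1}=0$.

Theorem 3.1 applies to each component. The pairs $\mathbf X^\alpha=(X_1^\alpha,X_2^\alpha)$ therefore converge in law, along a subsequence, to a coupling $\mathbf X$. From now on $\alpha\to0$ along this subsequence. In the proof of Theorem 3.1, $\Theta$ may depend on both paths up to time $s$, and this proves the last assertion of Theorem 4.1.

**Lemma 4.3.** *On $\{n<\sigma\wedge N\}$,*
$$r_{n+1}^2\le(r_n-2\alpha\lambda_{n+1})^2+\alpha^2\Lambda_{n+1}+O(\alpha^3),$$
*where $\Lambda_{n+1}=O(1)$ and $\mathbb E_n\Lambda_{n+1}\le-kr_n^2$. The same holds if we take $\lambda_{n+1}=0$ in (4.2).*

*Proof.* The geodesic $\gamma$ lies in $K_{3R}$ and has speed at most $2R$. Let $\tilde Z$ be the field along $\gamma$ that is affine in a parallel frame and equals $Z$ at both ends. The field
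$$V(s)=\alpha\bigl(\Xi-2s\lambda_{n+1}e\bigr)+\alpha^2\tilde Z$$
has endpoint values $w_{n+1}^1$ and $w_{n+1}^2$. Moreover,
$$\dot\gamma+V'=(r_n-2\alpha\lambda_{n+1})e+\alpha^2\tilde Z',$$
and multiples of $e$ in $V$ do not affect the curvature term. Lemma 2.2 thus gives the inequality with
$$
\Lambda_{n+1}=2\langle Z,\dot\gamma\rangle\Big|_0^1+\int_0^1\bigl(\partial_tg(\dot\gamma,\dot\gamma)-\langle\mathcal R(\Xi,\dot\gamma)\dot\gamma,\Xi\rangle\bigr)ds=O(1).
$$
By (3.4) and (4.1), $\mathbb E_n\Lambda_{n+1}=\int_0^1S(\dot\gamma,\dot\gamma)\,ds\le-kr_n^2$. ∎

*Proof of Theorem 4.1.* Fix $\delta,\eta>0$; error terms may now also depend on these. On $[T_1,T]\times\mathbb R$ define
$$u(t,r)=\chi\Bigl(\frac r{2\sqrt{\beta(T+\eta-t)}}\Bigr).$$
This function is smooth, increasing in $r$, and nonnegative for $r\ge0$. From $\chi''(z)=-z\chi'(z)$ and $\beta'=1+k\beta$ we get
$$
\partial_tu+2\partial_r^2u-\tfrac k2\,r\,\partial_ru=0. \tag{4.3}
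$$

Let $\nu=\sigma\wedge\min\{n\le N:r_n\le\delta\}$, and let $n_T\le N$ be the last index with $t_{n_T}\le T$. For $n<\nu\wedge n_T$ we have $\delta<r_n\le2R$. Taking square roots in Lemma 4.3 then gives, for small $\alpha$,
$$r_{n+1}\le r_n-2\alpha\lambda_{n+1}+\frac{\alpha^2\Lambda_{n+1}}{2r_n}+O(\alpha^3).$$
Here $\mathbb E_n\lambda_{n+1}=0$ and $\mathbb E_n\lambda_{n+1}^2=1$. Monotonicity of $u$, Taylor's formula and (4.3) yield
$$\mathbb E_n\,u(t_{n+1},r_{n+1})\le u(t_n,r_n)+O(\alpha^3).$$
Summing up to $\nu\wedge n_T$, we obtain
$$u(t_{n_T},\delta)\,\mathbb P[\nu>n_T]\le u(T_1,a)+O(\alpha).$$

The event $\{\inf_{t\le T}d_t(\mathbf X^\alpha(t))>\delta\}$ is contained in $\{\nu>n_T\}\cup\{\sigma<\infty\}$. By Lemma 2.3, it corresponds to an open set of paths. Apply the portmanteau theorem, and then let $R\to\infty$ using Proposition 3.2. This gives
$$\mathbb P\Bigl[\inf_{t\le T}d_t(\mathbf X(t))>\delta\Bigr]\le\frac{u(T_1,a)}{u(T,\delta)} .$$
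As $\eta\to0$, the denominator tends to $1$ and the numerator tends to the asserted bound. Finally let $\delta\to0$. ∎

## 5. Coupling by parallel transport

Because Lemma 4.3 is uniform up to the diagonal, it also gives the pathwise contraction of [9, Theorem 5.1].

**Theorem 5.1.** *Under (4.1), for any $x_1,x_2\in M$ there is a coupling $\mathbf X$ of $\mathscr L_t$-diffusions starting at $(x_1,x_2)$ such that $t\mapsto e^{kt/2}d_t(\mathbf X(t))$ is almost surely nonincreasing.*

*Proof.* Take $\lambda_{n+1}=0$ in (4.2), and let $\mathbf X$ be a subsequential limit. Put $Q_n=e^{kt_n}r_n^2$. For $n<\sigma\wedge N$, Lemma 4.3 gives
$$Q_{n+1}-Q_n\le\alpha^2e^{kt_n}\bigl(\Lambda_{n+1}-\mathbb E_n\Lambda_{n+1}\bigr)+O(\alpha^3).$$
The first terms on the right, stopped at $\sigma$, are martingale differences of size $O(\alpha^2)$. By Doob's inequality, the maximal absolute value of their partial sums has second moment $O(\alpha^2)$. Together with Proposition 3.2, this shows that
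$$\max_{l\le n\le N}(Q_n-Q_l)\to0\quad\text{in probability}.$$
Passing to the limit with Lemma 2.3 gives $e^{kt}d_t(\mathbf X(t))^2\le e^{ks}d_s(\mathbf X(s))^2$ almost surely, for each fixed $s<t$. By continuity, this holds for all $s<t$ simultaneously. ∎
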